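# EXACT DUALITY GROUPS AND TWISTED YUKAWA COUPLINGS ON THE UNITARY COSETS OF ORBIFOLD COMPACTIFICATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generators are obtained for the duality groups of the cosets $SU(m+q,q)/S(U(m+q)\times U(q))$ of orbifolds with continuous Wilson lines. For the ${\bf Z}_3$ orbifold, the Yukawa couplings of the massless twisted ground states are computed in closed form as functions of all Kähler and Wilson line moduli. They are modular forms of weight one built from the Weierstrass $\sigma$-function. Duality mixes the twisted fields through the full group $Sp(2g,{\bf F}_3)$, with $g=3,4$ or $5$, and the superpotential is shown to have weight $-1$.

&nbsp;

The couplings of a four-dimensional string vacuum are functions of its moduli, and target space duality relates their values at different points of moduli space. Heterotic orbifolds [1] are among the few vacua where both the couplings and the dualities can be computed. Their low-energy supergravity depends on the Kähler potential $K$ and the superpotential $W$ through $K+\log|W|^2$, so the transformation of $K$ dictates that of $W$. Without Wilson lines this is well understood: the twisted Yukawa couplings [2] are modular forms, and the twist fields are mixed by a finite group [3].

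Continuous Wilson lines appear when the twist $\theta$ rotates the gauge lattice [4]. If a complex eigenvalue of $\theta$ occurs in $q$ internal planes and $m$ gauge planes, the moduli space contains the factor [5]

$$\frac{SU(m+q,q)}{S(U(m+q)\times U(q))}.\tag{1}$$

Sabra [6] studied the case $q=1$. He described the duality group as a subgroup of $SU(m+1,1)$, found its action on the moduli, and deduced that $W$ must have weight $-1$. The conditions selecting the subgroup were left implicit. He also asked how the twist fields transform, and whether their Yukawa couplings really have the required weight.

Other work gives partial answers. Duality groups without continuous Wilson lines were studied in [7], and some constraints on twisted couplings were drawn from duality in [8]. In [9,10] the Wilson line term was added to the classical instanton action, which gives an extra exponential suppression of the couplings. Recent studies treat the Siegel modular group of an orthogonal coset [11], and the flavor symmetries of Narain orbifolds at vanishing Wilson lines [12]. To our knowledge, neither the exact couplings on (1) nor the duality action on the twist fields there has been determined.

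In this letter we first find generators of the duality group. For $q=1$ we use a height reduction of the kind used for Picard modular groups [13]. For $q\ge2$ we use a Hermitian version of Eichler's argument (see [14] for the orthogonal one). We then answer Sabra's question for all five ${\bf Z}_3$ models, on their entire untwisted moduli spaces. The main results are the couplings (21), (22) and their transformation law (23). Series of the shape (22) are known in the theory of Picard modular forms on $U(2,1)$ [15]. What is new here is their derivation as string amplitudes, on cosets as large as that of $SU(9,3)$.

We begin with the charge lattice. Let the eigenvalue have order $N=3,4$ or $6$, and let the $q$ planes form a direct factor of the torus, with no discrete background. Put $\omega=e^{2\pi i/3}$ and

$${\cal O}={\bf Z}[\omega],\ \ \delta=i\sqrt3\quad(N=3,6),\qquad {\cal O}={\bf Z}[i],\ \ \delta=2i\quad (N=4).$$

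The dual of ${\cal O}$ under the pairing $2\,{\rm Re}(\bar n\mu)$ is ${\cal O}^*={\cal O}/\delta$. The part of the Narain lattice $\Gamma$ that belongs to the eigenvalue is

$$L={\cal O}^q\oplus{\cal O}^{*q}\oplus\Lambda\ \ni\ p=(n,\mu,\lambda),\qquad h(p,p')=n^\dagger\mu'+\mu^\dagger n'+\lambda^\dagger\lambda' .\tag{2}$$

Here $n$ and $\mu$ are windings and momenta, and $\Lambda\subset{\bf C}^m$ is the corresponding sublattice of the gauge lattice. The Narain product is $2\,{\rm Re}\,h$, and the spin is $h(p,p)\in{\bf Z}$. The dual lattice $L^*$ consists of the $p$ with $h(L,p)\subset{\cal O}^*$.

The moduli are a $q\times q$ matrix $T$ and an $m\times q$ matrix $A$. The right-moving subspace is spanned by the columns of

$$Z=\begin{pmatrix}1\\-T\\-A\end{pmatrix},\qquad X\equiv-h(Z,Z)=T+T^\dagger-A^\dagger A>0,\qquad K=-\log\det X .\tag{3}$$

Thus $\frac12P_R^2=M^\dagger X^{-1}M$ with $M=\mu-T^\dagger n-A^\dagger\lambda$. Write $T=\frac12(X+A^\dagger A)+iB$ with $B$ Hermitian. The scaling dimension $H=\frac12(P_L^2+P_R^2)$ then takes the form

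$$H=2(\mu+P)^\dagger X^{-1}(\mu+P)+\tfrac12n^\dagger Xn+|\lambda+An|^2,\qquad P=iBn-A^\dagger(\lambda+\tfrac12An).\tag{4}$$

For $q=1$ the coordinates of [6] are, up to conventions, $(1-T)/(1+T)$ and $\sqrt2A/(1+T)$.

Let $U(L)$ be the group of complex linear maps preserving $L$ and $h$. An element $\Omega$ acts on the moduli by

$$\Omega\,Z(T,A)=Z(T',A')\,j,\qquad \det X'=|\det j|^{-2}\det X,\tag{5}$$

where $j$ is the top $q\times q$ block of $\Omega Z$. By construction $H'(\Omega p)=H(p)$.

The holomorphic duality group $G\subset U(L)$ consists of the restrictions to $L$ of the automorphisms of $\Gamma$ that commute with $\theta$. It contains, with finite index, the group

$$G_0=\{\Omega\in U(L):(\Omega-1)L^*\subset L\},$$

because such an $\Omega$ extends to $\Gamma$ by the identity on $L^\perp$ [16].

Let $e,f$ be the unit vectors along $n_1,\mu_1$. The following transformations lie in $G_0$:

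$$\begin{aligned}
S:&\quad (n_1,\mu_1)\to(\delta\mu_1,\,-n_1/\delta),\\
R(Q):&\quad (n,\mu)\to(Qn,\,Q^{\dagger-1}\mu),\qquad Q\in GL(q,{\cal O}),\\
E(l,t):&\quad p\to p+n_1l+\big(tn_1-h(l,p)\big)f .
\end{aligned}\tag{6}$$

In the last line $l\in L$ is orthogonal to $e$ and $f$, and $t\in{\cal O}^*$ obeys $t+\bar t=-h(l,l)$. Such a $t$ always exists.

Call ${\cal E}$ the group generated by (6). One has $E(l,t)E(l',t')=E(l+l',\,t+t'-h(l,l'))$. When $l$ is a pure winding in another plane, $E(l,0)$ is an $R(Q)$, and the case of a pure momentum is conjugate to this one. Hence ${\cal E}$ is generated by $S$, the axion shift $E(0,1/\delta)$, the $2m$ shifts along a ${\bf Z}$-basis of $\Lambda$, and $GL(q,{\cal O})$. For $q=1$,

$$S:\ (T,A)\to\Big(\frac1{|\delta|^2T},\,-\frac A{\delta T}\Big),\qquad E(l,t):\ (T,A)\to(T-t-l^\dagger A,\ A-l).\tag{7}$$

Consider first $q=1$. Let $r$ be the covering radius of $\Lambda$, with roots of squared length two, and assume

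$$r^2<2\quad(N=3,6),\qquad r^2<\sqrt3\quad(N=4).\tag{8}$$

We claim that *every element of $U(L)$ is an element of ${\cal E}$ times a unitary automorphism of $\Lambda$.*

Let $(n,\mu,\lambda)=\Omega f/\delta$, which is a null vector, and suppose $n\neq0$. A Wilson line shift arranges $|\lambda/n|^2\le r^2/2$. The null condition then gives $|{\rm Re}(\mu/n)|\le r^2/4$, and axion shifts arrange $|{\rm Im}(\mu/n)|\le1/(2|\delta|)$. Therefore

$$|\delta\mu/n|^2\le\tfrac1{16}|\delta|^2r^4+\tfrac14<1,$$

and $S$ lowers the positive integer $|n|^2$. After finitely many steps $n=0$, and so $\lambda=0$. The vector is primitive, so some $R(Q)$ takes it to $f/\delta$. Once $f$ is fixed, the image of $e$ has the form $e+l+tf$, and $E(l,t)^{-1}$ restores it. What remains acts on $\Lambda$ alone, which proves the claim.

Condition (8) holds for $\Lambda=A_2,\,A_2^2,\,E_6,\,E_8$, which have $r^2=\frac23,\frac43,\frac43,1$ [16]. These exhaust the order three twists of one $E_8$. For $N=4$ it holds for $A_1^2$, $D_4$, $D_6$ and $E_8$.

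For the $SU(3)$ example of [6], $\Lambda={\cal O}$, and every unit extends to the gauge lattice. Thus $G=U(L)$, the group of all $h$-unitary matrices with entries in

$$\begin{pmatrix}{\cal O}&\delta{\cal O}&{\cal O}\\{\cal O}^*&{\cal O}&{\cal O}^*\\{\cal O}&\delta{\cal O}&{\cal O}\end{pmatrix}.$$

The duality $A\to\omega A$ has determinant $\omega$, while multiplying a matrix by a unit can change only the sign of its determinant. So the matrices of unit determinant considered in [6] give a subgroup of index three in the duality group of the moduli.

We now show that *for $q\ge2$ one has $G_0={\cal E}$, with no condition on $\Lambda$.* The proof has three steps.

First, ${\cal E}$ can move any $p\in L$ to a vector with $n_1=\mu_1=0$. Suppose $p$ has a nonzero component in the first two planes. Among its images under ${\cal E}$, choose one with $|n_2|$ minimal and nonzero. Division with remainder in ${\cal O}$, carried out by $R(Q)$, gives $n_1=0$, since a nonzero remainder would violate minimality. The transformations $E$ attached to the second plane, with $l\in{\cal O}^*f$, then shift $\delta\mu_1$ by arbitrary multiples of $n_2$. A nonzero remainder would again violate minimality, after applying $S$ and exchanging the planes.

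Second, if $p\ne0$ and $p'=\Omega p$ with $\Omega\in G_0$, then $p'\in{\cal E}p$. By the first step we may take $p$ and $p'$ orthogonal to $e$ and $f$. Write $h(L,p)=h(L,p')=\Delta\,{\cal O}^*$. Then $p/\Delta\in L^*$, so $l=(p'-p)/\Delta$ lies in $L$.

Choose $l_0\in L$ orthogonal to $e,f$ with $h(l_0,p)=-\Delta/\delta$. The map $SE(l_0,t_0)$ takes $p$ to $p+\Delta e$, and in the same way $p'$ is equivalent to $p'+\Delta e$. Now put $t=h(l,p/\Delta)\in{\cal O}^*$. The equality $h(p,p)=h(p',p')$ says that $t+\bar t=-h(l,l)$, and

$$E(l,t)(p+\Delta e)=p'+\Delta e .$$

Third, we use induction on $m$. By the second step we may assume that $\Omega$ fixes a nonzero $p\in\Lambda$. It then preserves $L'=L\cap p^\perp$, which has the form (2) with $m$ lowered by one. Every vector of $L'^*$ is the projection of a vector of $L^*$, so $(\Omega-1)L'^*\subset L\cap p^\perp=L'$. The generators (6) of $L'$ are among those of $L$ and fix $p$. This reduces the problem to $m=0$. There we fix $f$ by the second step and $e$ by some $E(l,t)$, which removes one plane. The last plane is the case $q=1$, $r=0$ treated above. This completes the proof.

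We turn to the ${\bf Z}_3$ orbifold, for which $q=3$. The lattice $E_8$ consists of the $\lambda\in{\cal O}^{*4}$ such that $\delta\lambda$ mod $\delta$ lies in the tetracode. This is a self-dual code in ${\bf F}_3^4$ whose nonzero words have weight three [16]. The twist multiplies $m_1$ coordinates of one $E_8$, and $m_2$ of the other, by $\omega$. Hence

$$\Lambda=\{\lambda\in{\cal O}^{*m}:\ \delta\lambda\ {\rm mod}\ \delta\in C\},\qquad m=m_1+m_2,\tag{9}$$

where $C$ consists of the codewords supported on the rotated coordinates. The five modular invariant models [5] are listed below, with $I$ the invariant lattice and $g=3+\dim C$.

| $(m_1,m_2)$ | $\Lambda$ | $I$ | coset | $g$ |
|---|---|---|---|---|
| $(0,0)$ | $0$ | $E_8^2$ | $SU(3,3)$ | 3 |
| $(2,1)$ | $A_2^2\oplus A_2$ | $A_2^2\oplus E_6$ | $SU(6,3)$ | 3 |
| $(3,0)$ | $E_6$ | $A_2\oplus E_8$ | $SU(6,3)$ | 4 |
| $(3,3)$ | $E_6\oplus E_6$ | $A_2\oplus A_2$ | $SU(9,3)$ | 5 |
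| $(4,2)$ | $E_8\oplus A_2^2$ | $A_2^2$ | $SU(9,3)$ | 5 |

An isometry of $I$ acts on $I^*/I\cong L^*/L$ by signed permutations of isomorphic summands. Each of these is induced by a gauge lattice automorphism commuting with $\theta$. One uses $-1$ on an $E_8$, the exchange of the two $E_8$'s, and the signed permutations of the $A_2^2$ in $\Lambda$, which realize all eight isometries of its discriminant form. So *in all five models $G$ is generated by (6) and the gauge lattice automorphisms commuting with $\theta$.*

A twisted state without oscillators carries a momentum $k\in I^*$, and is massless when $(3+m)/9+k^2/2=1$. For $m=0$ there is no solution. For $m=3$, $k$ is a weight of a triplet or antitriplet of an $A_2\subset I$, and a cubic coupling joins the three weights of one such multiplet. For $m=6$, $k=0$, and there are no other massless twisted states. So in every coupling the three momenta $k_1,k_2,k_3$ are congruent modulo $I$, and each $k$ occurs in only one such triple.

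We take two results from orbifold conformal field theory. The first concerns the zero modes [17]. An untwisted vertex operator of charge $p$ acts on the twisted ground states through a unitary operator $U_p$, independent of the moduli. For $p\in L$ these operators act irreducibly on the states of given $k$, with commutator $\exp[2\pi i(p,(1-\theta^{\pm1})^{-1}p')]$ in the two conjugate sectors. In one of the sectors this reads

$$U_pU_{p'}=\omega^{\langle p,p'\rangle}U_{p'}U_p,\qquad\langle p,p'\rangle=-\delta\,h(p,p')\ {\rm mod}\ \delta\ \in{\bf F}_3 .\tag{10}$$

We work in this sector. The $U_p$ with $p\in I$ commute with those with $p\in L$, and they identify the spaces with momenta $k_1,k_2,k_3$.

The form (10) is symplectic on $V=L/\delta L^*$. Since $|\Lambda^*/\Lambda|=3^m/|C|^2$, the space $V$ has dimension $2g$. Label the states by $\alpha=(a,b)\in D={\bf F}_3^3\oplus C$, and define

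$$u_p|\alpha\rangle=\omega^{\ell_p(\alpha)}|\alpha+[p]\rangle,\qquad[p]=(n,\delta\lambda)\ {\rm mod}\ \delta,\qquad\ell_p(a,b)=2\,{\rm Re}(\lambda\cdot b-\delta\mu\cdot a).\tag{11}$$

One checks that $\ell_p([p'])-\ell_{p'}([p])=\langle p,p'\rangle$ mod $3$. For the gauge part, write $\lambda\equiv\lambda_1/\delta+\lambda_2$ mod $\delta{\cal O}^m$ with integer vectors $\lambda_1,\lambda_2$, and use that $C$ is self-orthogonal. So the $u_p$ obey (10), and $p\mapsto([p],\ell_p)$ identifies $V$ with $D\oplus D^*$. The irreducible representation of (10) is unique up to phases, so we may take $U_p=u_p$ up to phases. Note that $u_p^3=1$.

These operators give selection rules. For $p\in L$, multiplying the vertex operator of charge $p'$ by $\omega^{\langle p,p'\rangle}$ is a symmetry that commutes with $\theta$. Its action $\hat u_p$ on the twisted sector is fixed up to a cube root of unity by the invariance of three-point functions. Its cube acts trivially on untwisted fields, so $\hat u_p^3$ is a cube root of unity.

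The reflection $-1$ of $\Gamma$ conjugates $\hat u_p$ into its inverse, up to a cube root of unity. Hence $\hat u_p^3=\hat u_p^{-3}$, and so $\hat u_p^3=1$. By Schur's lemma $\hat u_p$ is $u_p$ times a cube root of unity. This root is the same for the three $k_i$, because $\hat u_p$ commutes with the operators that identify them. The three-point coefficient $Y$ of normalized twist fields is therefore invariant under $u_p\otimes u_p\otimes u_p$, which means

$$Y_{\alpha\beta\gamma}=\delta_{\alpha+\beta+\gamma,\,0}\ Y_{\alpha-\beta}.\tag{12}$$

The second result we quote is the four-point function of twist fields $\tau_\alpha$, expanded in the untwisted channel [2,17]. Give $\tau_\alpha,\tau_{\alpha'}$ the momentum $k_1$ and $\tau_\beta,\tau_{\beta'}$ the momentum $k_2$, so that only charges in $L$ are exchanged. Then

$$\langle\tau^\dagger_{\alpha'}(0)\,\tau_\alpha(x)\,\tau^\dagger_{\beta'}(1)\,\tau_\beta(\infty)\rangle={\cal F}\sum_{p\in L}\langle\alpha'|U_p|\alpha\rangle\langle\beta'|U_p^\dagger|\beta\rangle\ w^{P_L^2/2}\,\bar w^{P_R^2/2},\tag{13}$$

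$$w=\exp\Big(-2\kappa\,\frac{F(1-x)}{F(x)}\Big),\qquad F(x)={}_2F_1(\tfrac13,\tfrac23;1;x),\qquad\kappa=\frac\pi{\sqrt3}.$$

The prefactor ${\cal F}$ contains $[x(1-x)]^{-2/9}/F(x)$ for each of the $3+m$ rotated left-moving complex bosons, and its conjugate for each of the three right-moving ones. It also contains the powers of $x$ and $1-x$ due to $k_1,k_2$. These blocks are fixed by the oscillator algebra, so the moduli enter only through $P_L$ and $P_R$.

Let $x\to-\infty$, continuing through the upper half plane. Then

$$F(x)\sim\nu\,(-x)^{-1/3},\qquad \nu=\frac{\Gamma(1/3)}{\Gamma(2/3)^2},\qquad \frac{F(1-x)}{F(x)}\to e^{-i\pi/3},\qquad w\to-e^{-\kappa}.$$

In this limit (13) factorizes on the twisted ground states, and the leading term gives

$$\sum_\gamma Y_{\alpha\beta\gamma}\bar Y_{\alpha'\beta'\gamma}=\nu^{-6-m}\langle\alpha',\beta'|\Pi|\alpha,\beta\rangle,\qquad\Pi=\sum_{p\in L}(-1)^{h(p,p)}e^{-\kappa H(p)}\,u_p\otimes u_p^\dagger .\tag{14}$$

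The phases relating $U_p$ to $u_p$ have cancelled. Put $d=\alpha-\beta=(a,b)$ and $d'=\alpha'-\beta'=(a',b')$. Both sides of (14) vanish unless $\alpha+\beta=\alpha'+\beta'$, and then (11) and (12) give

$$\nu^{6+m}\,Y_d\bar Y_{d'}=\sum_{[p]=d-d'}(-1)^{h(p,p)}\,\omega^{-\ell_p(d+d')}\,e^{-\kappa H(p)} .\tag{15}$$

It remains to write the right side as a product.

For the gauge charges we need an identity for the Weierstrass function $\sigma(z)$ of the lattice ${\cal O}$. For integer $b$ define

$$s_b(z)={\rm const}\cdot(-1)^b\,e^{-2\pi ibz/3-\kappa b^2/3}\,\sigma(z+b/\delta),\qquad\varphi_b(z)=e^{-\kappa|z|^2}s_b(z),\tag{16}$$

with one common constant, chosen so that $s_1(0)=1$. The quasi-periodicity of $\sigma$ on the hexagonal lattice reads

$$\varphi_0(z+\lambda)=(-1)^{|\lambda|^2}e^{2i\kappa\,{\rm Im}(\bar\lambda z)}\varphi_0(z),\qquad\lambda\in{\cal O}.\tag{17}$$

Also $\varphi_b(z)=(-1)^be^{-2i\kappa\,{\rm Im}(\bar\epsilon z)}\varphi_0(z+\epsilon)$ with $\epsilon=b/\delta$. It follows that $s_b$ depends only on $b$ mod $3$, that $s_{-b}(-z)=-s_b(z)$, and that $\varphi_b$ is bounded. The identity is

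$$\sum_{\lambda\in{\cal O}+(b-b')/\delta}(-1)^{3|\lambda|^2}\,\omega^{-2(b+b'){\rm Re}\lambda}\ e^{-\kappa|\lambda+z-z'|^2+2i\kappa\,{\rm Im}[\bar z'z-\bar\lambda(z+z')]}=\nu\,\varphi_b(z)\,\overline{\varphi_{b'}(z')} .\tag{18}$$

To prove it, take first $b=b'=0$. The left side is then the sum of the images of $\exp(-\kappa|z|^2-\kappa|z'|^2+2\kappa\bar z'z)$ under the translations (17) in $z$. So it obeys (17), and it is $e^{-\kappa|z|^2}$ times an entire function of $z$. The entire functions with the multipliers of $\sigma$ are the multiples of $\sigma$. The sum is also Hermitian under $z\leftrightarrow z'$. This gives (18) with some constant in place of $\nu$.

Next replace $z,z'$ by $z+b/\delta,\ z'+b'/\delta$, and set $\lambda=\lambda_0+(b-b')/\delta$ with $\lambda_0\in{\cal O}$. The exponential takes the form shown in (18), multiplied by

$$(-1)^{b+b'+|\lambda_0|^2}\,e^{2\pi i(b+b'){\rm Re}\lambda/3}.$$

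Since $3|\lambda|^2\equiv|\lambda_0|^2+(b+b')(2\,{\rm Re}\lambda+1)$ mod $2$, this is the phase in (18).

Finally, the constant is the value of the sum at $b=b'=1$, $z=z'=0$. This is the cubic theta function $\sum_{\cal O}\omega^{2{\rm Re}\lambda}w^{|\lambda|^2}$ at $w=-e^{-\kappa}$. For $w=w(x)$ that function equals $(1-x)^{1/3}F(x)$ [18], which tends to $\nu$ as $x\to-\infty$. This proves (18).

We now evaluate (15). The momenta $\mu$ are unconstrained, and their phase is $e^{4\pi i\,{\rm Re}(\xi_0^\dagger\mu)}$ with $\xi_0=\frac12n+(a+a')/\delta$. Poisson resummation gives

$$\sum_{\mu\in{\cal O}^{*3}}e^{-2\kappa(\mu+P)^\dagger X^{-1}(\mu+P)+4\pi i\,{\rm Re}(\xi_0^\dagger\mu)}=27\det X\sum_{\xi\in\xi_0+{\cal O}^3}e^{-6\kappa\,\xi^\dagger X\xi-4\pi i\,{\rm Re}(\xi^\dagger P)} .\tag{19}$$

Introduce

$$v=\tfrac12n-\delta\xi,\qquad v'=-\tfrac12n-\delta\xi,\qquad z=Av,\qquad z'=Av'.$$

We have $v\in-\omega n-(a+a')+\delta{\cal O}^3$ and $n\equiv a-a'$ mod $\delta$. Hence $v$ and $v'$ run independently over ${\cal O}^3$, subject to $v\equiv a$ and $v'\equiv a'$ mod $\delta$. The exponents become

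$$\begin{aligned}
6\,\xi^\dagger X\xi+\tfrac12n^\dagger Xn&=v^\dagger Xv+v'^\dagger Xv',\qquad\qquad \lambda+An=\lambda+z-z',\\
-4\pi\,{\rm Re}(\xi^\dagger P)&=-2\kappa\,(v^\dagger Bv-v'^\dagger Bv')+2\kappa\,{\rm Im}[z'^\dagger z-\lambda^\dagger(z+z')].
\end{aligned}\tag{20}$$

The gauge charge runs over ${\cal O}^m+(b-b')/\delta$, and there $(-1)^{|\lambda|^2}=\prod_i(-1)^{3|\lambda_i|^2}$. The sum over $\lambda$ is therefore a product of $m$ copies of (18), and it supplies the factor $\nu^m$.

The dependence on $v$ and $v'$ has now separated. Using $X+A^\dagger A+2iB=2T$, we obtain

$$Y_{\alpha\beta\gamma}=\Big(\sqrt3\,\frac{\Gamma(2/3)^2}{\Gamma(1/3)}\Big)^3(\det X)^{1/2}\ \delta_{\alpha+\beta+\gamma,\,0}\ y_{\alpha-\beta}(T,A),\tag{21}$$

$$y_{(a,b)}(T,A)=\sum_{\substack{v\in{\cal O}^3\\ v\equiv a\ {\rm mod}\ \delta}}\exp\Big(-\frac{2\pi}{\sqrt3}\,v^\dagger Tv\Big)\prod_{i=1}^m s_{b_i}\big((Av)_i\big).\tag{22}$$

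Equation (15) fixes $Y$ up to one phase for each triple of momenta, which we have absorbed in the twist fields. Each term of (22) is bounded by a constant times $e^{-\kappa v^\dagger Xv}$. So $y$ is holomorphic on the whole domain $X>0$.

As an illustration, take the standard embedding $(3,0)$, where $C=\{0,\pm(1,1,1)\}$. At $A=0$ we have $s_0=0$ and $s_{\pm1}=\pm1$. The gauge labels then enter through an $\epsilon$-tensor, which multiplies the instanton sum of [2]. This is the determinant term of the known ${\bf 27}^3$ coupling, written in an $SU(3)^3$ basis. In the $(2,1)$ and $(4,2)$ models every word of $C$ has a zero entry, so all the couplings vanish at $A=0$. This is required by the $SO(14)$ and $SU(9)$ symmetries restored there. For $A\ne0$ they are switched on by the factors $s_0\propto\sigma$.

We can also compare with [9,10]. The term $v$ in (22) has modulus $e^{-\kappa v^\dagger Xv}\prod_i|\varphi_{b_i}((Av)_i)|$. Replacing each $s_b$ by its value at the origin gives a Gaussian suppression in $A$, of the kind found there. The exact factor $|\varphi_b|$ is instead periodic, as Wilson line shifts require, and it has zeros. The Wilson lines also enter the relative phases of the terms, an effect absent in [10].

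We now derive the duality transformations. A duality $\Omega$ sends the vertex operator of charge $p$ to that of charge $\Omega p$. It therefore acts on the twisted ground states by a unitary matrix $\rho$ with

$$\rho\,u_p\,\rho^{-1}\propto u_{\Omega p}.$$

(An $\Omega$ outside $G_0$ may also move $k$.) This relation fixes $\rho$ up to a phase and a factor $u_p$. Modulo these, $\rho$ is the Weil matrix [19] of the image of $\Omega$ in $Sp(V)=Sp(2g,{\bf F}_3)$.

The whole of $Sp(V)$ occurs. If $h(p_0,p_0)=1$, the complex reflection $p\to p+(\omega-1)h(p_0,p)\,p_0$ lies in $G_0$. On $V$ it acts as the transvection $p\to p+\langle p_0,p\rangle p_0$. Every class in $V$ with $n_1\not\equiv0$ contains such a $p_0$. Indeed, take a representative with $n_1=\pm1$. Adding an element of ${\cal O}$ to $\mu_1$ preserves the class and changes $h(p,p)$ by an arbitrary integer.

Any other nonzero class pairs nontrivially with one of these classes, and is moved into their set by the corresponding transvection. Thus all transvections occur, and they generate $Sp(V)$.

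To find the weight, define the trilinear form $\hat y_{\alpha\beta\gamma}=\delta_{\alpha+\beta+\gamma,\,0}\,y_{\alpha-\beta}$. Since $H'(\Omega p)=H(p)$, eq. (14) gives

$$\Pi(T',A')=(\rho\otimes\rho)\,\Pi(T,A)\,(\rho\otimes\rho)^\dagger .$$

The tensor $Y(T',A')\circ\rho^{\otimes3}$ therefore satisfies (14) at $(T,A)$. It also has the form (12), because $u_p^3=1$ forces the constant relating $\rho u_p\rho^{-1}$ to $u_{\Omega p}$ to be a cube root of unity. So it equals $Y(T,A)$ up to a phase.

By (5) and (21), it follows that $\hat y(T',A')\circ\rho^{\otimes3}=c\,\det j\ \hat y(T,A)$ with $|c|=1$. But $c$ is a ratio of holomorphic functions, so it is constant. Absorbing it in $\rho$, we arrive at

$$\hat y(T',A')(\rho\Phi_1,\rho\Phi_2,\rho\Phi_3)=\det j\ \ \hat y(T,A)(\Phi_1,\Phi_2,\Phi_3).\tag{23}$$

The couplings thus form a vector-valued modular form of weight one for the full duality group.

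The operators $u_p\otimes u_p^\dagger\otimes1$ act irreducibly on the tensors (12), and $\rho^{\otimes3}$ permutes them according to $\Omega$. So $y$ itself transforms in a Weil representation. From (22), $y_{-d}=(-1)^my_d$, and the even and odd parts of the Weil representation are irreducible [19].

Moreover $y$ does not vanish identically. For $a=(1,0,0)$ and $b=0$, the coefficient of $e^{-2\kappa T_{11}}$ is $3\prod_is_0(A_{i1})$, because $\sigma(\omega z)=\omega\sigma(z)$ and $3$ divides $m$. Hence there are exactly $\frac12(3^g+(-1)^m)$ linearly independent couplings. This gives $13$ for the $(2,1)$ model, $40$ for the $(3,0)$ model, and $122$ for each $SU(9,3)$ model.

Finally we consider the effective action. The fermionic and ghost parts of the vertex operators do not depend on the moduli. The symmetries $u_p$ and gauge invariance force the metric of the twisted matter fields $\Phi$ in one coupling to be a multiple ${\cal Z}$ of the identity. Up to a constant, the normalized coupling is then $e^{K/2}{\cal Z}^{-3/2}W_{\alpha\beta\gamma}$. Comparison with (21) gives

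$$W\propto\sum_{\alpha+\beta+\gamma=0}y_{\alpha-\beta}(T,A)\,\Phi_\alpha\Phi_\beta\Phi_\gamma,\qquad{\cal Z}=(\det X)^{-2/3}.\tag{24}$$

For $m=3$ there is one such term for each triplet or antitriplet, with the $SU(3)$ indices contracted by $\epsilon$. Any other solution has $W$ multiplied by a nowhere vanishing holomorphic function, which is removed by rescaling $\Phi$. At $A=0$ the metric in (24) is the known one [20]. Invariance of the kinetic term, together with (23), now gives

$$\Phi\to(\det j)^{-2/3}\rho\,\Phi,\qquad W\to(\det j)^{-1}W,\qquad K\to K+\log|\det j|^2,\tag{25}$$

so that $K+\log|W|^2$ is invariant.

The cosets of [6] are recovered by taking $T$ diagonal and keeping one column of $A$. Then (22) factorizes over the planes, and for the dualities of that plane $\det j$ is the denominator of the fractional linear transformation. Equation (25) becomes the law proposed in [6].

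In summary, the duality group of the cosets (1) has been given explicit generators. For $q=1$ this was done under the bound (8). For $q\ge2$ it was done for the finite-index subgroup $G_0$ with any gauge lattice, and for the full group in every ${\bf Z}_3$ model. In these models the couplings of the massless twisted ground states are given by (21) and (22), and they have the weight that duality demands. For the two $SU(9,3)$ models, (24) is the complete cubic superpotential of the $243$ massless twisted fields, as a function of all $27$ untwisted moduli. We have not treated oscillator states, discrete Wilson lines, or the couplings of even-order twists.

&nbsp;
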